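\documentclass[a4paper]{scrartcl}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\hth}{\hat{\vartheta}}
\newcommand{\tM}{\tilde{\mathcal{M}}}
\newcommand{\df}{\mathfrak{d}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{The complexified K-energy and uniqueness of solutions in every phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove a convexity inequality for Scarpa's complexified K-energy between any two solutions of the deformed Hermitian Yang-Mills equation in a complexified K\"ahler class on a projective manifold. There is no condition on the phase or on the class. We deduce that almost calibrated solutions of the scalar curvature equation with B-field are unique up to automorphisms, as predicted by Scarpa and Stoppa. The same holds on limits of projective manifolds, hence on all compact K\"ahler manifolds of dimension at most three. It also holds on every compact K\"ahler manifold if the phase is critical or supercritical.
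\end{abstract}

\section{Introduction and main results}

Fix a compact connected K\"ahler manifold $X$ of dimension $n$, a K\"ahler class $\alpha$ and a real $(1,1)$-class $\beta$. Suppose that the complexified K\"ahler class $\alpha^{\bb C}=\beta+\I\alpha$ satisfies $(\alpha^{\bb C})^n\neq0$. To single out a representative $\omega^{\bb C}=B+\I\omega$ with $\omega$ K\"ahler, Schlitzer and Stoppa \cite{SchS} introduced the \emph{scalar curvature equation with B-field}
\begin{equation}\label{eq:main}
s(\omega)=c+\gamma\,\frac{(B+\I\omega)^n}{\omega^n},\qquad c\in\bb R,\quad\gamma=|\gamma|\,\e^{-\I\hth}.
\end{equation}
We always take $\gamma\,(\alpha^{\bb C})^n>0$. This says exactly that the solutions are \emph{almost calibrated}, i.e.\ $\Re(\gamma(\omega^{\bb C})^n)>0$. The imaginary part of \eqref{eq:main} is the deformed Hermitian Yang-Mills (dHYM) equation, and each of its solutions has a \emph{phase} in $(0,n\pi)$, see Section~\ref{sec:background}.

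Scarpa and Stoppa \cite{ScS} expect that solutions of \eqref{eq:main} in $\alpha^{\bb C}$ are unique up to automorphisms. In \cite{Sca}, Scarpa constructed a functional $\tM$, the \emph{complexified K-energy}, whose critical points solve \eqref{eq:main}. He proved that it is convex along smooth almost calibrated solutions of a coupled geodesic system. Such geodesics are not known to exist in general, and he obtained uniqueness in two cases: on surfaces with $\beta\sin\hth>\alpha\cos\hth$, and for torus-invariant solutions of supercritical phase on toric manifolds.

We prove a global form of convexity which needs no coupled geodesic. We work under either of the following conditions.
\begin{itemize}
\item[(A)] $X$ is projective or, more generally, its complex structure is a $\m C^\infty$-limit of projective complex structures.
\item[(B)] $\alpha^{\bb C}$ contains a dHYM solution with phase in $(0,\pi]\cup[(n-1)\pi,n\pi)$.
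\end{itemize}
Condition (A) puts no restriction on the phase, and $\alpha,\beta$ may be transcendental. It holds whenever $n\leq3$, by Kodaira's theorem for surfaces and Lin's for threefolds \cite{Lin}.

\begin{thm}\label{thm:convex}
Assume (A) or (B). For $i=0,1$, let $\omega_i^{\bb C}=B_i+\I\omega_i\in\alpha^{\bb C}$ solve the dHYM equation, and let $v_t$ be a weak geodesic of K\"ahler potentials from $\omega_0$ to $\omega_1$. Then
\[
\tM(\omega_1^{\bb C})-\tM(\omega_0^{\bb C})\geq\int_X\dot v_0\left(\gamma(\omega_0^{\bb C})^n-(s(\omega_0)-c)\,\omega_0^n\right).
\]
In particular, a solution of \eqref{eq:main} minimises $\tM$ among all dHYM solutions in $\alpha^{\bb C}$.
\end{thm}

\begin{thm}\label{thm:unique}
Assume (A) or (B). If $\omega_0^{\bb C},\omega_1^{\bb C}\in\alpha^{\bb C}$ solve \eqref{eq:main}, then $\omega_0^{\bb C}=g^*\omega_1^{\bb C}$ for some $g$ in the reduced automorphism group $\mathrm{Aut}_{\mathrm{red}}(X)$.
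\end{thm}

This confirms the expectation of \cite{ScS} for all projective manifolds, and completely in dimension at most three. One case is left open: $n\geq4$, the manifold is not a limit of projective ones (as in Voisin's examples \cite{Voi}), and the phase lies in $(\pi,(n-1)\pi)$.

Case (B) is the easy one. In supercritical phase the dHYM equation can be solved along any path of K\"ahler metrics, and the second variation formula of \cite{Sca} applies along $\varepsilon$-geodesics. This is the reduction by stages used for gravitating vortices in \cite{AGGPY}, and by Pingali and Yao \cite{PY} for the K\"ahler-Yang-Mills equations.

In the other phases there is no comparable existence theory, and we do not know whether two solutions can be joined by a path of almost calibrated forms. Instead, we express the B-field part of $\tM$ as the asymptotic torsion of a finite complex of spaces of holomorphic sections. This complex makes sense whether or not the dHYM equation is solvable, and its torsion turns out to be nearly subharmonic. The complex comes from a line bundle on a power $E^{n+1}$ of an elliptic curve, pushed forward along a Galois cover $E^{n+1}\to\bb P^{n+1}$. The use of this cover is borrowed from Li's construction of Bridgeland stability conditions \cite{Li}, and the subharmonicity is modelled on the Positivity Lemma of Bayer and Macr\`i \cite{BM}. Stability conditions themselves do not enter the proof.

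Section~\ref{sec:convexity} contains the proof of Theorem~\ref{thm:convex}. In Section~\ref{sec:uniqueness} we deduce Theorem~\ref{thm:unique} by the perturbation method of Berman and Berndtsson \cite{BB}.

\section{The scalar curvature equation with B-field}\label{sec:background}

Put $dd^c=\frac{\I}{2\pi}\partial\bar\partial$, fix $B+\I\omega\in\alpha^{\bb C}$, and write $B_u=B+dd^cu$, $\omega_v=\omega+dd^cv$. For a closed $(1,1)$-form $\chi$ and a function $\psi$, both possibly complex, let
\[
\m E_\chi(\psi)=\frac1{n+1}\sum_{j=0}^n\int_X\psi\,\chi^j\wedge(\chi+dd^c\psi)^{n-j}.
\]
Its differential is $(\chi+dd^c\psi)^n$. Up to normalisation, the functional of \cite{Sca} is
\[
\tM(u+\I v)=\m K(v)+|\gamma|\,\m F(u+\I v),\qquad \m F(\varphi)=\Im\big(\e^{-\I\hth}\m E_{B+\I\omega}(\varphi)\big),
\]
where $d\m K_v=(c-s(\omega_v))\,\omega_v^n$. Thus $\m K$ is the K-energy plus a multiple of $\m E_\omega$. The constant $c$ is fixed by integrating \eqref{eq:main}, so $\tM$ depends only on $B_u+\I\omega_v$.

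We view a path of potentials $v_t$, $t\in[0,1]$, as a function on the product of $X$ with an annulus, through $t=\log|\tau|^2$. A smooth path is a \emph{strict subgeodesic} if $\omega+dd^cv>0$ on this product; equivalently, $\omega_{v_t}>0$ and $\ddot v>|\partial\dot v|^2$. By \cite{XChen}, the weak geodesic joining two K\"ahler potentials is a $\m C^1$-limit of strict subgeodesics with the same endpoints. Along the weak geodesic $\m E_\omega$ is affine, and by \cite[Theorem~1.1 and Lemma~3.5]{BB} we have
\begin{equation}\label{eq:BB}
\int_X\dot v_0\,\omega_{v_0}^n=\int_X\dot v_1\,\omega_{v_1}^n,\qquad \m K(v_1)-\m K(v_0)\geq\int_X\dot v_0\,(c-s(\omega_{v_0}))\,\omega_{v_0}^n.
\end{equation}

\subsection{The deformed Hermitian Yang-Mills equation}

If $\lambda_i$ are the eigenvalues of $B_u$ relative to $\omega_v$, then $(B_u+\I\omega_v)^n=r\,\e^{\I\Theta}\omega_v^n$ with $r\geq1$ and $\Theta=\sum\arccot\lambda_i\in(0,n\pi)$. The dHYM equation says that $\Theta$ is constant. This constant is the phase, and it is congruent to $\hth$ modulo $2\pi$. It is \emph{supercritical} if it is less than $\pi$, and \emph{critical} if it equals $\pi$. We use three facts.
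\begin{enumerate}
\item For fixed $v$ there is at most one solution $B_u$, by the maximum principle \cite{JY}.
\item Solutions persist under small changes of the closed $(1,1)$-forms $B,\omega$ and of the complex structure, and they depend smoothly on these data. Indeed, the linearisation of $(u,\vartheta)\mapsto\Theta-\vartheta$, with $u$ taken modulo constants, has index zero and is injective by the maximum principle.
\item If there is a supercritical solution for one K\"ahler form in $\alpha$, then there is one for every K\"ahler form in $\alpha$ (\cite[Theorem~1.7]{GChen}, see also \cite{CLT}).
\end{enumerate}

Let $\m U$ be the open set of K\"ahler potentials $v$ for which a solution $u$ exists. For $v\in\m U$ we write $\m F(v)$ and $\tM(v)$ for the values at $u+\I v$, and we let $\mu_v=\e^{-\I\hth}(B_u+\I\omega_v)^n$, a positive volume form. Along a smooth path in $\m U$,
\begin{equation}\label{eq:variation}
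\frac{d\m F}{dt}=\int_X\dot v\,\mu_v,\qquad
\frac{d^2\m F}{dt^2}=\int_X\Big(\ddot v-|\partial\dot v|^2+\sum_i\frac{|\dot u_i-\lambda_i\dot v_i|^2}{1+\lambda_i^2}\Big)\mu_v.
\end{equation}
Here $\dot u_i,\dot v_i$ are the components of $\partial\dot u,\partial\dot v$ in a coframe in which $\omega_v=\frac{\I}{2\pi}\sum dz_i\wedge d\bar z_i$ and $B_u$ is diagonal. This is the computation of \cite[\S3.1]{Sca}: after integration by parts, the second integrand is the imaginary part of $\ddot u+\I\ddot v-\sum_i(\dot u_i+\I\dot v_i)(\bar{\dot u}_i+\I\bar{\dot v}_i)/(\lambda_i+\I)$.

If $\m U\neq\emptyset$, replacing $\beta$ by $\beta+\varepsilon\alpha$ changes the phase at the rate
\begin{equation}\label{eq:rate}
\frac{d\hth}{d\varepsilon}\Big|_{\varepsilon=0}=\Im\,\frac{n\,\alpha\cdot(\alpha^{\bb C})^{n-1}}{(\alpha^{\bb C})^n}=-\frac1{\mu_v(X)}\int_X\sum_i\frac{\mu_v}{1+\lambda_i^2}<0.
\end{equation}

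\section{Convexity of the complexified K-energy}\label{sec:convexity}

By \eqref{eq:BB} and the approximation of weak geodesics, Theorem~\ref{thm:convex} follows from the next statement.

\begin{prop}\label{prop:slope}
Assume (A) or (B). If $v_t$ is a strict subgeodesic with $v_0,v_1\in\m U$, then
\begin{equation}\label{eq:slope}
\m F(v_1)-\m F(v_0)\geq\int_X\dot v_0\,\mu_{v_0}.
\end{equation}
\end{prop}

Note that the path may leave $\m U$. The main step is the following.

\begin{prop}\label{prop:three}
Suppose that $X$ is projective, $\sin\hth\neq0$ and $\cot\hth\in\bb Q$. Let $v_t$ be a strict subgeodesic and $t_*\in(0,1)$. If $v_0,v_{t_*},v_1\in\m U$, then
\[
\m F(v_{t_*})\leq(1-t_*)\m F(v_0)+t_*\m F(v_1).
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:slope}, assuming Proposition~\ref{prop:three}]
Keep the function $v_t$ fixed and perturb the data as in fact~2. Then $v_t$ remains a strict subgeodesic with endpoints in $\m U$, and both sides of \eqref{eq:slope} vary continuously. So it suffices to prove \eqref{eq:slope} for a sequence of perturbations tending to zero.

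Assume (B). The substitution $(B,u)\mapsto(-B,-u)$ preserves $\m F$ and $\mu_v$ and sends $\Theta$ to $n\pi-\Theta$. We may therefore suppose that the phase is at most $\pi$, and by \eqref{eq:rate} that it is less than $\pi$. Then $\m U$ contains all K\"ahler potentials, and $\m F(v_t)$ is convex by \eqref{eq:variation}.

Assume (A). The Hodge numbers of nearby K\"ahler complex structures are constant, so $B$ and $\omega$ are smooth limits of closed real $(1,1)$-forms for the approximating projective structures, by the argument of Kodaira and Spencer \cite[\S6]{KS}. Thus we may take $X$ projective. By \eqref{eq:rate} we may also take $\sin\hth\neq0$ and $\cot\hth\in\bb Q$. Since $\m U$ is open, Proposition~\ref{prop:three} applies to all small $t_*$. Letting $t_*\to0$ gives \eqref{eq:slope}.
\end{proof}

The rest of this section proves Proposition~\ref{prop:three}. For $t\in S=\{0,t_*,1\}$ let $u_t$ solve the dHYM equation for $\omega_t=\omega_{v_t}$. Choose an integer $h$ so large that $B'=B+h\omega$ and the three forms $B'_t=B_{u_t}+h\omega_t$ are K\"ahler. Put $u'_t=u_t+hv_t$ and $\zeta=\I-h$, so that
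\begin{equation}\label{eq:shift}
B'+\zeta\omega=B+\I\omega,\qquad u'_t+\zeta v_t=u_t+\I v_t.
\end{equation}

\subsection{A sequence of complexes on projective space}

Let $w=-\cot\hth+\I=-\e^{-\I\hth}/\sin\hth\in\bb Q(\I)$. For $n'\in\{n,n+1\}$, let $H_{n'}$ be the Hermitian matrix of size $n'$ with all entries equal to $w$ above the diagonal, to $\bar w$ below it, and to $\Re\,w-h$ on it. For $\lambda\in\bb R^{n'}$ there is the classical identity
\begin{equation}\label{eq:det}
\det(\diag\lambda+H_{n'})=\Im\Big(w\prod_i(\lambda_i+\zeta)\Big).
\end{equation}
To see it, add $x$ to every entry. The determinant is affine in $x$, and the matrix is triangular for $x=-w$ and for $x=-\bar w$. By \eqref{eq:det}, the characteristic polynomial of $\diag\lambda+H_{n'}$ is symmetric in the $\lambda_i$. Hence so is its index, the number of negative eigenvalues.

From now on $\lambda=(\lambda_1,\dots,\lambda_n)$ denotes the eigenvalues of $B'_t$ relative to $\omega_t$ at a point. The dHYM equation reads $\prod(\lambda_i+\zeta)=r\e^{\I\hth}$. So for every $y\in\bb R$,
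\begin{equation}\label{eq:twodets}
\det(\diag\lambda+H_n)=0,\qquad\det(\diag(\lambda,y)+H_{n+1})=-r/\sin\hth.
\end{equation}
Let $p$ be the index of the second matrix for $t=0$. By connectedness it depends neither on the point nor on $y$, and
\begin{equation}\label{eq:sign}
(-1)^{p-1}\sin\hth>0.
\end{equation}

Let $\pi_{n+1}:(\bb P^1)^{n+1}\to\bb P^{n+1}$ be given by the elementary symmetric functions of the affine coordinates $x_1,\dots,x_{n+1}$. Let $\pi_n$ be its restriction to $\{x_{n+1}=0\}=(\bb P^1)^n$.

\begin{lemma}\label{lem:P}
There are constants $C_0,M>0$ and, for a sequence of integers $q\to\infty$, complexes $P_q$ on $\bb P^{n+1}$ with terms $P_q^j=\bigoplus_{a:\,j_a=j}\m O(e_a)$, with the following properties.
\begin{itemize}
\item[(i)] There are at most $C_0$ indices $a$, and $|j_a|\leq C_0$, $0\leq e_a\leq C_0q$.
\item[(ii)] For every real polynomial $f$ of degree at most $n+1$,
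\[
\sum_a(-1)^{j_a}f(e_a/q)\longrightarrow M\,\Im(wf(\zeta)).
\]
\item[(iii)] Let $b\in\bb Z^{n'}$ with $|b|=O(q)$, and suppose that $\Delta=\diag b+qH_{n'}$ is nondegenerate. Then $h^j(\m O(b)\otimes\pi_{n'}^*P_q)$ is $O(|\det\Delta|+q^{n'-1})$ for all $j$, and it is $O(q^{n'-1})$ if $j$ is not the index of $\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E=\bb C/\bb Z[\I]$ and $T=E^{n+1}$. Identify $E/\pm1$ with $\bb P^1$ in such a way that $0$ is not a branch value. Composing with $\pi_{n+1}$ gives a finite flat Galois cover $Q:T\to\bb P^{n+1}$, whose group $G$ consists of the signed permutations. Put $\m A=Q^*\m O(1)$, and normalise the Hermitian forms of line bundles so that the form of $\m A$ is the identity. Since $H_{n+1}$ has entries in $\bb Q(\I)$, there is a line bundle $\m L$ with form $q_0H_{n+1}$ for some integer $q_0>0$.

In the rational Chow ring of $T$ we have $\mathrm{ch}(\bigoplus_gg^*\m L)=Q^*Q_*\mathrm{ch}(\m L)$, which is a polynomial in $c_1(\m A)$. The Chern character is an isomorphism after tensoring with $\bb Q$ (see \cite[Examples~1.7.6 and~15.2.16]{Ful} for these facts). So a direct sum $\m N$ of copies of $\bigoplus_gg^*\m L$ has its class in the subgroup of $K_0(T)$ generated by the powers of $\m A$.

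Let $\m D\subset D^b(T)$ be the strictly full triangulated subcategory generated by these powers. Every object of $D^b(T)$ is a direct summand of an object of $\m D$ \cite[Theorem~4]{Orl}. For such a subcategory, an object lies in $\m D$ if and only if its class lies in the image of $K_0(\m D)$ \cite[Theorem~2.1]{Tho}. Thus $\m N$ is obtained from powers of $\m A$ by finitely many shifts and cones. Let $[l]$ be multiplication by $l$ on $T$, and let $q=q_0l^2$. We shall choose $P_q$ quasi-isomorphic to the vector bundle $Q_*[l]^*\m N$.

(i) Call a sequence of objects of $D^b(\bb P^{n+1})$ \emph{tame} if it is represented by complexes of sums of line bundles with bounded total rank, bounded cohomological degrees, and twists $O(q)$. Since $\m A$ is symmetric, $Q_*[l]^*\m A^i=\m O(il^2)\otimes Q_*\m O_T$. This sequence is tame, by the syzygy theorem.

The Koszul complex of the $e$-th powers of the coordinates gives
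\[
\m O\simeq\big[\m O(e)^{n+2}\to\dots\to\m O((n+2)e)\big].
\]
Tensoring with it, for a suitable $e=O(q)$, we can make all the twists of one tame sequence larger than all those of another. Then there are no higher Ext groups from the terms of the latter to the terms of the former, so every morphism in this direction is a chain map. It follows that cones of morphisms between tame sequences are tame. Hence $Q_*[l]^*\m N$ is tame, and one more Koszul complex makes its twists nonnegative.

(ii) Riemann-Roch on $\bb P^{n+1}$ and on $T$ gives the polynomial identity
\[
\sum_a(-1)^{j_a}\binom{x+e_a+n+1}{n+1}=2^{n+1}\,\mathrm{rk}(\m N)\det(x+qH_{n+1}).
\]
Put $x=qy$ and divide by $q^{n+1}$. By (i) and \eqref{eq:det} we obtain (ii) for the polynomials $(y+\,\cdot\,)^{n+1}$, $y\in\bb R$. These span the polynomials of degree at most $n+1$.

(iii) Let $T'=T$ if $n'=n+1$. Otherwise let $T'=E^n\times\{z_0\}$, with $z_0$ over $0\in\bb P^1$. By the trace splitting, pulling back to $T'$ can only increase $h^j$. The scheme $W=T'\times_{\bb P^{n+1}}T$ is finite and flat over $T'$, and generically it is the disjoint union of the graphs of the elements of $G$. So $\m O_W$ injects into the sum of the structure sheaves of these graphs, with a fixed cokernel $\m Q$ of dimension at most $n'-1$. Base change gives an exact sequence
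\[
0\to Q^*Q_*[l]^*\m N|_{T'}\to\bigoplus_{g\in G}g^*[l]^*\m N|_{T'}\to\mathrm{pr}_{1*}(\m Q\otimes\mathrm{pr}_2^*[l]^*\m N)\to0,
\]
which we twist by the pullback of $\m O(b)$.

We have $[l]^*\m L=\m L^{(l^2+l)/2}\otimes[-1]^*\m L^{(l^2-l)/2}$, and likewise for $g^*\m L$. So the last term involves $\m Q$ twisted by products of fixed line bundles with exponents $O(q)$, and its cohomology has dimension $O(q^{n'-1})$. The middle term is a sum of a fixed number of line bundles. The form of each is conjugate to $\diag b'+qH_{n'}$, with $b'$ a permutation of $b$, so it has the same determinant and index as $\Delta$. A nondegenerate line bundle on an abelian variety has cohomology only in the degree given by its index \cite[\S16]{Mum}. Here the dimension of that group is $2^{n'}|\det\Delta|$.
\end{proof}

We write $\mathsf p$ for the differential of $P_q$. Its entry from the summand $a$ to the summand $a'$ is a homogeneous polynomial of degree $e_{a'}-e_a$ in $n+2$ variables.

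\subsection{Spaces of holomorphic sections}

For each $q$ we shall make finitely many auxiliary choices, and then take an integer $m$ as large as these choices require. Put $k=qm$. The symbols $o$ and $O$ refer to $q\to\infty$, and \emph{the implied constants are independent of $q$ and $m$}. Any quantity which grows at most polynomially in $m$ for fixed $q$ is at most $\e^{o(m)}$. This applies to the coefficients of $\mathsf p$, and to the constants in the mean value inequality for holomorphic sections. We call a map \emph{negligible} if its norm is at most $\e^{-Rk}$ for every fixed $R$ and all large $q$.

Since $\alpha$ and $\beta$ need not be rational, we work on the Stein manifold $X\setminus D$, where $D=\{f_D=0\}$ is an ample divisor. Give $\m O(D)$ a metric with curvature $\omega_D>0$.

On $X\setminus D$ there are Hermitian holomorphic line bundles $L$ and $A$ whose curvatures differ from $kB'$ and $m\omega$ by forms which are bounded in $\m C^\infty_{\mathrm{loc}}$, independently of $k$ and $m$. To construct $L$, fix closed real forms $\eta_i$ whose classes are integral and form a basis of $H^2(X,\bb R)$. For suitable $c_i\in[0,1)$, the form $kB'+\sum c_i\eta_i$ is the Chern form of a unitary connection. On $X\setminus D$ write $\eta_i^{0,2}=\bar\partial a_i$, and modify the connection so as to subtract $\sum c_i\,d(a_i+\bar a_i)$ from its Chern form. The new curvature has type $(1,1)$. The construction of $A$ is the same.

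Choose Stein domains $U_i=\{|f_D|>\rho_i\}$ with $\rho_1>2\rho_2>2\rho_3>0$. We require that $X\setminus U_1$ has volume at most $1/q$, and that
\begin{equation}\label{eq:deep}
(2\rho_2/\rho_1)^{1/q}\,\e^{(2C_0+1)q}<1.
\end{equation}
Consider the Hilbert space of $L^2$ holomorphic sections of $L\otimes A^{e_a}$ on $U_2$, with volume form $\omega^n$. Restriction to $U_1$ is a compact operator. Let $V_a$ be the span of its singular vectors with singular value at least $\e^{-(j_a+C_0+1)qk}$. The projection $\Pi$ onto $V_a$ is orthogonal for both $L^2$ norms, and
\begin{equation}\label{eq:trunc}
\|f-\Pi f\|_{U_1}\leq\e^{-(j_a+C_0+1)qk}\|f\|_{U_2},\qquad\|\Pi f\|_{U_2}\leq\e^{(j_a+C_0+1)qk}\|\Pi f\|_{U_1}.
\end{equation}
We give $V_a$ the norm $\|\cdot\|=\|\cdot\|_{U_1}$. For $t\in S$, let $\|\cdot\|_t$ be the $L^2(U_1)$ norm with the extra weight $\e^{-ku'_t-e_amv_t}$. These norms differ by factors $\e^{O(k)}$.

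The next lemma adapts the usual quantisation of the energy \cite{Don,BBo} to these spaces.

\begin{lemma}\label{lem:V}
Let $\chi_a=B'+(e_a/q)\omega$. Then $\dim V_a=\frac{k^n}{n!}\big(\int_X\chi_a^n+o(1)\big)$. The Gram matrix $G_{a,t}$ of $\|\cdot\|_t$ in a $\|\cdot\|$-orthonormal basis satisfies
\[
\log\det G_{a,t}=-\frac{k^{n+1}}{n!}\Big(\m E_{\chi_a}\big(u'_t+(e_a/q)v_t\big)+o(1)\Big).
\]
\end{lemma}

\begin{proof}
Suppose that a metric has curvature $k\chi$ up to a bounded error, with $\chi$ K\"ahler. Then the Bergman measure of $U_2$ is asymptotic to $k^n\chi^n/n!$ on compact subsets. As usual, the upper bound comes from the mean value inequality and the lower bound from H\"ormander's estimate.

First use the extra weight $|f_D|^{2m}$ on $U_2$, for which $\chi=\chi_a+\omega_D/q$. By \eqref{eq:deep} and \eqref{eq:trunc}, an element of $V_a$ has only an exponentially small fraction of its weighted mass in $\{|f_D|\leq2\rho_2\}$. Summing over an orthonormal basis gives the upper bound for $\dim V_a$.

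Now let $\psi=u'_t+(e_a/q)v_t$, and use the weight $\e^{-ky\psi}$ with $y\in[0,1]$. Take a section of unit norm on $U_2$ which realises the Bergman function at a point of $U_1$. By \eqref{eq:trunc}, applying $\Pi$ changes it negligibly on $U_1$. So the Bergman measure $\beta_y$ of $V_a$, for the weighted $L^2(U_1)$ norm, is at least $(1-o(1))k^n(\chi_a+y\,dd^c\psi)^n/n!$ outside a set of volume $o(1)$. Its total mass is $\dim V_a$. This gives the dimension formula, and shows that $\beta_y$ is within $o(k^n)$ of $k^n(\chi_a+y\,dd^c\psi)^n/n!$ in total variation. Finally, $\log\det G_{a,t}=-k\int_0^1\int\psi\,\beta_y\,dy$.
\end{proof}

Let $\sigma$ be an $(n+2)$-tuple of holomorphic sections of $A$ with $\sup_{U_2}|\sigma|\leq\e^{O(m)}$. Define
\[
\m C^j=\bigoplus_{j_a=j}V_a,\qquad\delta(\sigma)=\Pi\,\mathsf p(\sigma),
\]
and write $\m C(\sigma)=(\m C,\delta(\sigma))$. Since $\mathsf p$ raises $j_a$ by one, \eqref{eq:trunc} shows that $\delta(\sigma)$ differs from multiplication by $\mathsf p(\sigma)$ by at most $\e^{-qk+O(k)}$, in the norm of $L^2(U_1)$. So $\|\delta(\sigma)\|\leq\e^{O(k)}$, and $\delta(\sigma)^2$ is negligible.

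We also need a version with one more variable. Let $K$ be a positive integer independent of $q$, to be fixed later, and put $d=Km$ and $\kappa=2dq=2Kk$. Let $\sigma(Z)=\sum_{|i|\leq d}\sigma_iZ^i$ be a Laurent polynomial with coefficients as above. For $\ell=1,2$, the map $\delta(\sigma(Z))$ acts on
\[
\Gamma_\ell^j=\bigoplus_{j_a=j}V_a\otimes\langle Z^i:-de_a\leq i<de_a+\ell\kappa\rangle.
\]
We call the result $\Gamma_\ell(\sigma)$. It carries the norm $\|\cdot\|$, with the $Z^i$ orthonormal. In both cases homogeneity gives
\begin{equation}\label{eq:homog}
\delta(x\sigma)=x^{e}\,\delta(\sigma)\,x^{-e}\qquad(x\in\bb C^*),
\end{equation}
where $x^e$ acts on the summand $a$ by $x^{e_a}$.

The following lemma is the place where the dHYM equation is used. Its proof localises sections by monomials, in the spirit of \cite{WN}.

\begin{lemma}\label{lem:good}
\begin{itemize}
\item[(i)] For $t\in S$ there are integers $r_j$ and a tuple $\sigma^t$ of sections of $A$, with $\int_{U_3}|\sigma^t|^2\e^{-mv_t}\omega^n\leq\e^{o(m)}$, such that the following holds. For the norm $\|\cdot\|_t$, the map $\delta_j(\sigma^t)$ has at least $r_j$ singular values $\geq\e^{-o(k)}$, and $\dim\m C^j-r_j-r_{j-1}\leq o(k^n)$ for all $j$.
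\item[(ii)] There are integers $r_{\ell,j}$ and a Laurent polynomial $\sigma^\sharp(Z)$ as above such that the following holds. The $j$-th differential of $\Gamma_\ell(\sigma^\sharp)$ has at least $r_{\ell,j}$ singular values $\geq\e^{-O(k)}$, and $\dim\Gamma^j_\ell-r_{\ell,j}-r_{\ell,j-1}\leq o(k^{n+1})$ for all $j\neq p$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $t$ and $q$, and put $\eta=1/q$. We include the weights $\e^{-ku'_t}$ and $\e^{-mv_t}$ in the metrics of $L$ and $A$.

\emph{Step 1: cells.} The function $\phi_\theta(y)=\theta\log y-y$ is affine in $\theta$ and has its maximum at $y=\theta$. Let $Y\subset(\eta,1-2\eta)$ be finite. For $y\in Y$, consider the $\theta\in(\eta,1-2\eta)$ for which $y$ is the only maximum of $\phi_\theta|_Y$. They form an open interval, and these intervals miss only finitely many points of $(\eta,1-2\eta)$. Choose compact subintervals $I_y$ of positive length, with total length at least $1-4\eta$.

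Let $k_1,\dots,k_n$ be positive weights whose ratios are bounded by a fixed constant. If $Y$ is dense enough, there is $c_1>0$ such that, for $y\in Y^n$ and $\theta_i\in I_{y_i}$,
\begin{equation}\label{eq:gap}
\sum_ik_i\phi_{\theta_i}(y'_i)\leq\sum_ik_i\phi_{\theta_i}(y_i)-c_1\max_ik_i
\quad\text{if }y'\in Y^n\setminus\{y\}\text{ or }\max_iy'_i\geq1-\eta.
\end{equation}
The first case holds by the choice of $I_y$. In the second case one coordinate loses a definite amount. The others gain at most $\max\phi_{\theta_i}-\phi_{\theta_i}(y_i)$, which is small when $Y$ is dense.

Around any point there are coordinates in which $\omega_t$ and $B'_t$ have potentials $\sum|z_i|^2$ and $\sum\lambda_i|z_i|^2$, up to errors $O(|z|^3)$ which are uniform on $X$. We cover all of $U_1$, except a set of volume $\eta$, by finitely many disjoint polydiscs $\{|z_i|<\rho\}\Subset U_1$ in such coordinates. The radii can be taken arbitrarily small, with ratios bounded in terms of $\eta$. Indeed, each stage of the Vitali construction covers a definite fraction of what is left, using one radius which is smaller than the previous one by a factor depending only on $\eta$. We take the radii so small that all the errors $O(\rho^3)$ are much smaller than all the numbers $c_1\rho^2$.

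A \emph{cell} is one of these polydiscs together with a point $y\in Y^n$. Its \emph{torus} is $\{|z_i|^2=\rho^2y_i\text{ for all }i\}$.

\emph{Step 2: extension of monomials.} Choose frames of $A$ and $L$ on each polydisc which correspond to the potentials above. Up to the cubic errors and terms bounded in $m$, the weights of $A$ and of $L\otimes A^{e_a}$ are then $\sum k_i|z_i|^2$, with $k_i=m$ and $k_i=k\lambda_i+e_am$ respectively. We restrict a section to a torus by writing it in the frame and multiplying by the constant $\exp(-\frac12\sum k_i\rho^2y_i)$. This operation is multiplicative.

Call $J\in\bb Z^n$ \emph{admissible} for a cell if $J_i=k_i\rho^2\theta_i$ with $\theta_i\in I_{y_i}$. In this case
\[
\log\big(|z^J|^2\e^{-\sum k_i|z_i|^2}\big)=\text{const}+\rho^2\sum k_i\phi_{\theta_i}(|z_i|^2/\rho^2).
\]
Normalise $z^J$ so that it restricts on the torus of the cell to the character $\hat z^J$, where $\hat z_i=z_i/|z_i|$. Cut it off in the region $\max|z_i|^2\geq(1-\eta)\rho^2$, and correct it by H\"ormander's estimate on $U_3$. By \eqref{eq:gap}, the correction is exponentially small in $m$. We get a holomorphic section on $U_3$, of norm at most $\e^{\eta\max k_i}$ if the radii are small. Up to errors exponentially small in $m$, it restricts to $\hat z^J$ on its own torus and to zero on all the others.

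\emph{Step 3: the model complex.} In each cell put $b_i=\lfloor q\lambda_i\rfloor-b_0$, where $b_0\in\{2,\dots,n+2\}$ is chosen so that $\diag b+qH_n$ is nondegenerate. For large $q$ the $b_i$ are positive, and by \eqref{eq:twodets} the determinant is $O(q^{n-1})$.

The admissible exponents for $A$ contain a box $J^A+\prod[0,N_i]$ with $N_i=m\rho^2|I_{y_i}|-O(1)$. Those for $L\otimes A^{e_a}$ then contain the box $J^L+e_aJ^A+\prod[0,(b_i+1+e_a)N_i]$, for some $J^L$ independent of $a$. We divide the restrictions by $\hat z^{J^A}$ and $\hat z^{J^L+e_aJ^A}$, so that the boxes start at the origin.

Put $x_i=\hat z_i^{N_i}$. For $0\leq\nu\leq n$, let $f_\nu$ be the sum over all cells of the extensions, as sections of $A$, of the $\nu$-th elementary symmetric function of $x_1,\dots,x_n$. Set $\sigma^t=(f_0,\dots,f_n,0)$. It satisfies the required bound.

The \emph{model complex} of a cell has the terms $\langle\hat z^J:0\leq J_i<(b_i+1+e_a)N_i\rangle$ and the differential $\mathsf p(\pi_n(x))$. Sorting the exponents modulo $N_i$ splits it into $\prod N_i$ copies of the complex of global sections of $\m O(b)\otimes\pi_n^*P_q$. All twists are nonnegative, so this complex computes the hypercohomology. Let $\delta^{\mathrm{mod}}$ be the differential of the direct sum over the cells, and let $r_j=\mathrm{rk}\,\delta_j^{\mathrm{mod}}$. Its nonzero singular values are bounded below independently of $m$.

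The summand $a$ of the total model has dimension
\[
\sum_{\text{cells}}\prod_iN_i(b_i+1+e_a)=\frac{k^n}{n!}\Big(\int_X\big(B'_t+(e_a/q)\omega_t\big)^n+o(1)\Big)=\dim V_a+o(k^n),
\]
since the left-hand side is a Riemann sum for the integral. By Lemma~\ref{lem:P}(iii), the cohomology of the model has dimension $O(m^nq^{n-1})=o(k^n)$. Hence $\dim\m C^j-r_j-r_{j-1}\leq o(k^n)$.

Let $\mathsf E$ be extension followed by $\Pi$, and let $\mathsf R$ be restriction to the tori, with values in $L^2$. Both have norm at most $\e^{O(\eta)k}$. By Step~2 and \eqref{eq:trunc}, $\mathsf R\,\delta(\sigma^t)\,\mathsf E-\delta^{\mathrm{mod}}$ tends to zero as $m\to\infty$. So the $r_j$-th singular value of $\delta_j(\sigma^t)$ is at least $\e^{-O(\eta)k}$. This proves (i).

\emph{Step 4: one more variable.} Take $t=0$ and
\[
\sigma^\sharp(Z)=Z^{-d}(f_0,\dots,f_n,0)+Z^d(0,f_0,\dots,f_n).
\]
Multiply the summand $a$ of $\Gamma_\ell$ by $Z^{de_a}$, and put $x_{n+1}=Z^{2d}$. The model of a cell is now $2d\prod N_i$ copies of the complex of global sections of $\m O(b,\ell q-1)\otimes\pi_{n+1}^*P_q$. By \eqref{eq:twodets}, the matrix $\diag(b,\ell q-1)+qH_{n+1}$ is nondegenerate of index $p$ for large $q$. So the cohomology of the model in degrees $j\neq p$ has dimension $O(m^{n+1}q^n)=o(k^{n+1})$. We conclude as in Step~3. Passing from $\|\cdot\|_0$ to $\|\cdot\|$ costs a factor $\e^{O(k)}$.
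\end{proof}

The subgeodesic enters only through the next lemma. Put $\tau_*=\e^{t_*/2}$.

\begin{lemma}\label{lem:ext}
If $K$ is large, there is a Laurent polynomial $\sigma^*(Z)$ with exponents in $[-d,d]$ such that $\sigma^*(\tau_*)=\sigma^{t_*}$ and $\sup_{U_2}|\sigma^*(\tau)|^2\e^{-mv_t}\leq\e^{o(m)}$ whenever $t=\log|\tau|^2\in[0,1]$.
\end{lemma}

\begin{proof}
Extend $v_t$ as a strict subgeodesic to $[-2\varepsilon,1+2\varepsilon]$. Consider the product of $U_3$ with the corresponding annulus. For large $m$, the curvature of $A$ with the weight $\e^{-mv}$ is positive there, even after twisting by the anticanonical bundle. The Ohsawa-Takegoshi theorem \cite{OT} extends $\sigma^{t_*}$ from $\{\tau=\tau_*\}$ with an $L^2$ constant independent of $m$. The mean value inequality gives the stated bound for $t\in[-\varepsilon,1+\varepsilon]$.

By Cauchy's estimate, the Laurent coefficients satisfy $|\sigma_i\tau^i|^2\leq\e^{O(m)-\varepsilon|i|}$ on $U_2$ for $t\in[0,1]$. So, for large $K$, the bound survives if we replace the sum of the terms with $|i|>d$ by its value at $\tau_*$.
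\end{proof}

\subsection{The torsion of an approximate complex}

We consider graded Hermitian spaces $\m C$ with bounded degrees and dimension $O(k^{n+1})$. They carry a map $\delta$ of degree one such that $\|\delta\|\leq\e^{O(k)}$ and $\delta^2$ is negligible.

A negligible change makes $\delta^2=0$. Indeed, suppose that $\|\delta_{j+1}\delta_j\|\leq\varepsilon$. Set to zero the singular values of $\delta_j$ below $\sqrt\varepsilon$, and make $\delta_{j+1}$ vanish on the new image of $\delta_j$ by composing with a projection. Both maps change by at most $\sqrt\varepsilon$, and the kernel of $\delta_j$ only grows. Now proceed by increasing $j$.

For fixed $R>0$, let $n_j$ be the number of singular values of $\delta_j$ which are at least $\e^{-Rk}$. Define the \emph{defects} and, for fixed $R'>0$, the \emph{regularised torsion} by
\[
\df^j_R=\dim\m C^j-n_j-n_{j-1},\qquad\df_R=\sum_j\df_R^j,\qquad
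\Sigma(\m C)=\frac12\sum_j(-1)^j\log\det\big(1+\e^{2R'k}\delta_j^*\delta_j\big).
\]
The defects are nonnegative for large $q$. The torsion is additive under orthogonal sums, and a negligible change of $\delta$ alters it by $o(1)$. The next lemma is a version of the usual anomaly formula.

\begin{lemma}\label{lem:anomaly}
Let $W:\m C\to\m C'$ be a graded isomorphism such that $\|W^{\pm1}\|\leq\e^{\Lambda k}$ and $W\delta W^{-1}-\delta'$ is negligible. If $R'\geq R+2\Lambda+1$, then
\[
\Big|\Sigma(\m C')-\Sigma(\m C)+\sum_j(-1)^j\log|\det W_j|\Big|\leq\Lambda k\,\df_R(\m C)+o(1).
\]
\end{lemma}

\begin{proof}
We may assume that $\delta^2=0$. By polar decomposition we may take $W=\e^F$, with $F$ self-adjoint and $\|F\|\leq\Lambda k$. For $y\in[0,1]$, let $\Box_y$ be the Laplacian of the differential $\e^{yF}\delta\e^{-yF}$. Differentiating, and using that the images of a differential and of its adjoint are orthogonal, we find
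\[
\frac{d\Sigma}{dy}=-\sum_j(-1)^j\,\mathrm{tr}\,F_j+\sum_j(-1)^j\,\mathrm{tr}\big(F_j(1+\e^{2R'k}\Box_y)^{-1}\big).
\]
Singular values change by a factor at most $\e^{2\Lambda k}$ along the path. So all but $\df_R(\m C)$ eigenvalues of $\e^{2R'k}\Box_y$ are at least $\e^{2k}/4$. The last sum is therefore at most $\Lambda k\,\df_R(\m C)+o(1)$ in absolute value.
\end{proof}

Given a Laurent polynomial $\sigma(Z)$ as above and a point $\tau$ with $\log|\tau|^2\in[0,1]$, put
\[
\hat{\m C}(\tau)=\bigoplus_{\xi^\kappa=1}\m C(\sigma(\xi\tau)),\qquad\df^\sharp_R=\sum_{\ell=1,2}\ \sum_{j\neq p}\df^j_R(\Gamma_\ell(\sigma)).
\]

\begin{lemma}\label{lem:sh}
Fix $R\geq1$, and let $R'=C_1R$ with $C_1$ a large constant. For large $q$ there is a continuous subharmonic function $\psi$ on the annulus such that
\[
\big|(-1)^{p-1}\Sigma(\hat{\m C}(\tau))-\psi(\tau)\big|\leq C_2Rk\,\big(\df_R(\hat{\m C}(\tau))+\df_R^\sharp+1\big).
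\]
The constants $C_1,C_2$ are independent of $R$ and $q$.
\end{lemma}

\begin{proof}
Let $f:\Gamma_1\to\Gamma_2$ be multiplication by $Z^\kappa-\tau^\kappa$. We describe its mapping cone in two ways. All identities below hold up to negligible errors.

Evaluation at the points $\xi\tau$ gives an exact sequence
\[
0\to\Gamma_1\xrightarrow{\ f\ }\Gamma_2\to\hat{\m C}(\tau)\to0,
\]
compatible with the differentials. Interpolation by polynomials of degree less than $\kappa$ splits it as a sequence of graded spaces. All exponents of $Z$ are $O(k)$, so the resulting isomorphism $\Gamma_1\oplus\hat{\m C}(\tau)\to\Gamma_2$ and its inverse have norm at most $\e^{O(k)}$. In each degree its determinant is a Laurent polynomial in $\tau$ with no zeros in $\bb C^*$, hence a monomial.

In these coordinates the differential of the cone has the form
\[
(x,y,z)\mapsto(-\delta x,\ x+\delta y+\epsilon z,\ \delta z)\qquad\text{on }\Gamma_1^{j+1}\oplus\Gamma_1^j\oplus\hat{\m C}^j,
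\]
for some map $\epsilon$. The unipotent substitution $x'=x+\delta y+\epsilon z$ turns it into $(x',y,z)\mapsto(0,x',\delta z)$. So the cone is isomorphic to the sum of $\hat{\m C}(\tau)$ and a complex which is independent of $\tau$ and has defect zero.

For the second description, make $\Gamma_1$ and $\Gamma_2$ genuine complexes. The singular value decomposition gives orthogonal splittings into subcomplexes $\Gamma_\ell=\Gamma'_\ell\oplus\Gamma''_\ell$. Here $\dim\Gamma'^{\,j}_\ell=\df^j_R(\Gamma_\ell)$, and $\Gamma''_\ell$ has a contracting homotopy $h_\ell$ of norm at most $2\e^{Rk}$. Let $\mathrm{pr}_\ell$ be the projection onto $\Gamma'_\ell$. Then $f$ is homotopic to $f'=\mathrm{pr}_2f\,\mathrm{pr}_1$ through $h_2f+\mathrm{pr}_2fh_1$. Thus a unipotent map of norm $\e^{O(R)k}$ identifies the cone of $f$ with the sum of two complexes. One is $\Gamma''_1[1]\oplus\Gamma''_2$, which is independent of $\tau$. The other is the cone $\m C'(\tau)$ of $f':\Gamma'_1\to\Gamma'_2$.

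Apply Lemma~\ref{lem:anomaly} to the composite of these isomorphisms. It shows that $\Sigma(\hat{\m C}(\tau))-\Sigma(\m C'(\tau))$ is an affine function of $\log|\tau|$, up to an error $O(Rk)(\df_R(\hat{\m C}(\tau))+1)$.

Outside the degrees $p-1$ and $p$, the terms of $\m C'(\tau)$ have dimension at most $\df^\sharp_R$. So each of its differentials, except the one $\delta'(\tau)$ from degree $p-1$ to degree $p$, contributes at most $O(Rk)\df_R^\sharp$ to $\Sigma$. Finally, $\delta'(\tau)$ is holomorphic in $\tau$. Hence $\log\det(1+\e^{2R'k}\delta'(\tau)^*\delta'(\tau))$ is the logarithm of a sum of squared moduli of holomorphic functions, and it is subharmonic.
\end{proof}

\subsection{Convexity along subgeodesics}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
We combine the sections of Lemmas~\ref{lem:good} and~\ref{lem:ext} with random phases. Let
\[
\sigma(Z)=g\,Z^{-d}\sigma^0+g'(Z/\sqrt{\e})^d\sigma^1+\sum_{\xi^\kappa=1}g_\xi\,\sigma^*(\xi Z)+g''\e^{-C_3m}\sigma^\sharp(Z),
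\]
where $g,g',g_\xi,g''$ are independent and uniformly distributed on the unit circle. We write $\bb E$ for the expectation. Choose first $K$ and then $C_3$ so large that
\begin{equation}\label{eq:sup}
\sup_{U_2}|\sigma(\tau)|^2\e^{-mv_t}\leq\e^{o(m)}\qquad\text{whenever }t=\log|\tau|^2\in S.
\end{equation}

Let $\mathsf s_1\geq\mathsf s_2\geq\cdots$ be the singular values of a differential $\delta_j$ of $\m C(\sigma(\tau))$ or of $\Gamma_\ell(\sigma)$. The function $\sum_{i\leq r}\log\mathsf s_i=\log\|\bigwedge^r\delta_j\|$ is plurisubharmonic in the random coefficients. By \eqref{eq:homog} it does not change when $\sigma$ is multiplied by a unit scalar. We apply the sub-mean inequality in all the coefficients but one, and obtain:
\begin{itemize}
\item[$(*)$] the expectation of $\sum_{i\leq r}\log\mathsf s_i$ is at least its value at any single summand of $\sigma$.
\end{itemize}
Fix a large integer $R$, and let $R'=C_1R$.

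\emph{The torsion on the three circles.} Suppose that $\tau$ lies on the boundary of the annulus, or that $\tau=\xi\tau_*$ with $\xi^\kappa=1$. Let $t=\log|\tau|^2\in S$. The following estimates are uniform in $\tau$.

One summand of $\sigma(\tau)$ is a unit multiple of $\sigma^t$. Use the norm $\|\cdot\|_t$ on $\m C(\sigma(\tau))$. By \eqref{eq:sup}, all singular values are at most $\e^{o(k)}$. By $(*)$ and Lemma~\ref{lem:good}(i), $\bb E\sum_{i\leq r_j}\log\mathsf s_i\geq-o(k^{n+1})$. It follows that $\bb E\,\df_\varepsilon=o(k^n)$ for every fixed $\varepsilon>0$.

Put $\bar r_j=\dim\m C^j-\dim\m C^{j-1}+\cdots$. With $O(\df_\varepsilon)$ exceptions, $\delta_j$ has $\bar r_j$ singular values in $[\e^{-\varepsilon k},\e^{\varepsilon k}]$, and its other singular values are negligible. As $\varepsilon$ is arbitrary, the expected torsion for $\|\cdot\|_t$ is $\Sigma_0+o(k^{n+1})$. Here $\Sigma_0=R'k\sum(-1)^j\bar r_j$ does not depend on $\tau$.

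We now return to the norm $\|\cdot\|$, using Lemmas~\ref{lem:anomaly} and~\ref{lem:V}:
\[
\bb E\,\Sigma(\m C(\sigma(\tau)))=\Sigma_0-\frac{k^{n+1}}{2\,n!}\Big(\sum_a(-1)^{j_a}\m E_{\chi_a}\big(u'_t+(e_a/q)v_t\big)+o(1)\Big).
\]
The function $x\mapsto\m E_{B'+x\omega}(u'_t+xv_t)$ is a real polynomial of degree at most $n+1$. By \eqref{eq:shift}, its value at $\zeta$ is $\m E_{B+\I\omega}(u_t+\I v_t)$. So by Lemma~\ref{lem:P}(ii), the sum over $a$ tends to $-M\m F(v_t)/\sin\hth$. Summing over the $\kappa$ rotations of $\tau$ and using \eqref{eq:sign}, we get
\begin{equation}\label{eq:torsion}
(-1)^{p-1}\,\bb E\,\Sigma(\hat{\m C}(\tau))=(-1)^{p-1}\kappa\Sigma_0+\frac{M\kappa\,k^{n+1}}{2\,n!\,|\sin\hth|}\big(\m F(v_t)+o(1)\big).
\end{equation}
Since the two norms differ by $\e^{O(k)}$ and $R$ is large, we also have
\begin{equation}\label{eq:defect}
\bb E\,\df_R(\hat{\m C}(\tau))=o(k^{n+1}).
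\end{equation}

\emph{The defect of $\Gamma_\ell$.} By $(*)$, Lemma~\ref{lem:good}(ii) and \eqref{eq:homog}, the $j$-th differential of $\Gamma_\ell(\sigma)$ satisfies $\bb E\sum_{i\leq r_{\ell,j}}\log\mathsf s_i\geq-O(k^{n+2})$. All its singular values are at most $\e^{O(k)}$. Hence the numbers
\[
\Xi_q(R)=k^{-n-1}\,\bb E\,\#\{(\ell,j,i):i\leq r_{\ell,j},\ \mathsf s_i<\e^{-Rk}\}
\]
satisfy $\sum_{R\geq1}\Xi_q(R)=O(1)$. Pass to a subsequence along which $\Xi_q(R)$ has a limit $\Xi(R)$ for every integer $R\geq1$. Then $\sum_R\Xi(R)<\infty$, so $\liminf_{R\to\infty}R\,\Xi(R)=0$. By Lemma~\ref{lem:good}(ii),
\begin{equation}\label{eq:sharp}
\bb E\,\df^\sharp_R\leq(2\,\Xi(R)+o(1))\,k^{n+1}.
\end{equation}

\emph{Conclusion.} Let $\varpi$ be the harmonic measure of the annulus at $\tau_*$. It gives mass $1-t_*$ to the circle $t=0$ and mass $t_*$ to the circle $t=1$. For each value of the random coefficients, the function of Lemma~\ref{lem:sh} satisfies $\psi(\tau_*)\leq\int\psi\,d\varpi$. So $(-1)^{p-1}\Sigma(\hat{\m C}(\tau))$ satisfies the same inequality, up to the errors in that lemma. Take expectations, insert \eqref{eq:torsion}, \eqref{eq:defect} and \eqref{eq:sharp}, and divide by $\kappa k^{n+1}=2Kk^{n+2}$. Letting $q\to\infty$ gives
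\[
\m F(v_{t_*})-(1-t_*)\m F(v_0)-t_*\m F(v_1)\leq C\,R\,\Xi(R),
\]
with $C$ independent of $R$. The right-hand side tends to zero along a sequence $R\to\infty$.
\end{proof}

This completes the proof of Theorem~\ref{thm:convex}.

\section{Uniqueness of solutions}\label{sec:uniqueness}

We follow \cite[\S4]{BB}, as \cite{Sca} does for surfaces. The argument needs $\tM$ only near the two solutions, together with the inequality of Theorem~\ref{thm:convex}.

The differential of $\tM$ on $\m U$ is $\nu_v=|\gamma|\mu_v-(s(\omega_v)-c)\,\omega_v^n$, and its zeros are the solutions of \eqref{eq:main}. Applying Theorem~\ref{thm:convex} in both directions gives
\begin{equation}\label{eq:monotone}
\int_X\dot v_1\,\nu_{v_1}\geq\int_X\dot v_0\,\nu_{v_0}
\end{equation}
for every weak geodesic with endpoints in $\m U$. Fix a volume form $dV$ of total mass $\alpha^n$.

\begin{lemma}\label{lem:perturb}
Let $v$ be a solution. After pulling it back by an element of $\mathrm{Aut}_{\mathrm{red}}(X)$, there is $f\in\m C^\infty(X,\bb R)$ such that $v^\varepsilon=v+\varepsilon f$ satisfies
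\[
\nu_{v^\varepsilon}=-\varepsilon\,(dV-\omega_{v^\varepsilon}^n)+O(\varepsilon^2).
\]
\end{lemma}

\begin{proof}
We have to solve $D\nu_v(f)=\omega_v^n-dV$. The operator $D\nu_v$ is symmetric, because it is a Hessian. It differs from the linearised scalar curvature by terms which lose at most two derivatives, so it is Fredholm of index zero on H\"older spaces and has elliptic regularity. We add \eqref{eq:variation} to the usual second variation of the K-energy and use $\nu_v=0$. This shows that $\int_Xf\,D\nu_v(f)$ is at least a positive multiple of $\|\bar\partial\nabla^{1,0}f\|^2_{L^2}$. So the kernel consists of Killing potentials, and it suffices to make $dV-\omega_v^n$ orthogonal to these.

Let $\m G(v')=\int v'\,dV-\m E_\omega(v')$, which depends only on $\omega_{v'}$. Let $\mathsf K$ be the compact connected group of Hamiltonian isometries of $\omega_v$, with Lie algebra $\mathfrak k$. Its complexification $\mathsf K^{\bb C}$ acts through $\mathrm{Aut}_{\mathrm{red}}(X)$. By polar decomposition, the orbit of $\omega_v$ is $\{\exp(J\xi)^*\omega_v:\xi\in\mathfrak k\}$. Lines through the origin of $\mathfrak k$ give smooth geodesics, and along them $\m G''=\int|\partial\dot v|^2dV>0$.

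If $dV=\omega_v^n$, then the origin is a critical point, so $\m G$ is proper on $\mathfrak k$. Changing $dV$ alters $\m G$ by a bounded amount, because sup-normalised $\omega$-psh functions are bounded in $L^1$. Hence $\m G$ attains a minimum on the orbit for every $dV$. At the minimum, the gradient flow of any Killing potential lies in $\mathsf K^{\bb C}$. Differentiating $\m G$ along it gives the required orthogonality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Move the two solutions $v_0,v_1$ as in Lemma~\ref{lem:perturb}. For small $\varepsilon>0$, the potentials $v_0^\varepsilon$ and $v_1^\varepsilon$ lie in $\m U$. Let $v_t^\varepsilon$ be the weak geodesic between them. Its velocity is bounded by $\sup|v_1^\varepsilon-v_0^\varepsilon|$. So \eqref{eq:monotone} and the first identity in \eqref{eq:BB} give
\[
\int_X(\dot v_1^\varepsilon-\dot v_0^\varepsilon)\,dV\leq O(\varepsilon).
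\]
Since $v_t^\varepsilon$ is convex in $t$, we have pointwise
\[
0\leq(1-t)v_0^\varepsilon+tv_1^\varepsilon-v_t^\varepsilon\leq\dot v_1^\varepsilon-\dot v_0^\varepsilon.
\]
By the comparison principle, $v_t^\varepsilon$ converges uniformly to the weak geodesic $v_t$ from $v_0$ to $v_1$. Therefore $v_t=(1-t)v_0+tv_1$. This path is smooth, and the inequality $\ddot v\geq|\partial\dot v|^2$ shows that $v_1-v_0$ is constant. So the two K\"ahler forms agree. The B-fields agree too, because the dHYM equation has at most one solution for a given K\"ahler form.
\end{proof}

\end{document}
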